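\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Stable ergodicity beyond partial hyperbolicity]{A short construction of stably ergodic diffeomorphisms that are not partially hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'u\~nez, Obata and Rodriguez Hertz showed that every volume preserving partially hyperbolic diffeomorphism of a closed $3$-manifold is isotopic to a stably ergodic diffeomorphism that is not partially hyperbolic. We give a short proof. We deform a stably ergodic partially hyperbolic map near two periodic orbits, and show that the deformed map inherits stable ergodicity from the original one.
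\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected $3$-manifold, $m$ is a smooth volume of total mass one, and $\diff^r_m(M)$ is the group of $C^r$-diffeomorphisms preserving $m$. A map $f\in\diff^1_m(M)$ is \emph{stably ergodic} if all the elements of $\diff^2_m(M)$ that are sufficiently $C^1$-close to $f$ are ergodic. It is \emph{partially hyperbolic} if it has a continuous invariant splitting $TM=E^{uu}\oplus E^c\oplus E^{ss}$, with $E^{uu}$ and $E^{ss}$ nonzero, such that for some metric the unit vectors in these bundles satisfy, at each point,
\[
\|Df v^{ss}\|<\|Df v^{c}\|<\|Df v^{uu}\|,\qquad \|Df v^{ss}\|<1<\|Df v^{uu}\|.
\]
We allow $E^c=\{0\}$, so Anosov diffeomorphisms count as partially hyperbolic.

Anosov diffeomorphisms are stably ergodic \cite{An67}, and other partially hyperbolic examples began with Grayson, Pugh and Shub \cite{GPS94}. Stable ergodicity is now known to be $C^1$-dense among partially hyperbolic maps: see \cite{BMVW04,HHU08} for one-dimensional center and \cite{ACW21} in general. Tahzibi \cite{Ta04} showed that partial hyperbolicity is not necessary, using the deformations of linear Anosov maps introduced by Bonatti and Viana \cite{BV00}. Further criteria appear in \cite{Ob18,NRH19}. N\'u\~nez, Obata and Rodriguez Hertz \cite{NORH20} then found examples in many more isotopy classes. Our purpose is to give a simpler proof of their theorem.

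\begin{maintheorem}\label{thm.A}
Every partially hyperbolic $f_0\in\diff^1_m(M)$ is isotopic to a stably ergodic $g\in\diff^\infty_m(M)$ that is not partially hyperbolic.
\end{maintheorem}

In \cite{NORH20}, $f_0$ is deformed into an open set in which stable ergodicity is proved to be dense. That density theorem uses the generic theory of Lyapunov exponents \cite{BoV05,AB12,RH12}, generic homoclinic relations \cite{AC12}, the structure of proper sets saturated by both strong foliations \cite{RH12}, and the results of \cite{HHTU11,ACW21}. A much more general density theorem was recently announced in \cite{RH26}; the outline given there also starts from the generic theory.

We do not prove or use any density theorem outside partial hyperbolicity. Instead we use the following observation. Let $f$ be stably ergodic, and let $g_0=f\circ h$, where $h\in\diff^2_m(M)$ is the identity outside an open set $U$. If $g$ is close to $g_0$, then $g\circ h^{-1}$ is close to $f$, so it is ergodic. It also agrees with $g$ outside $U$. Hence no $g$-invariant set of positive measure can avoid $U$, and it only remains to show that $U$ lies in one ergodic component of $g$.

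To state the resulting criterion, consider $f\in\diff^2_m(M)$ with:
\begin{enumerate}
\item[(H1)] an invariant splitting $TM=E^{uu}\oplus E^{cs}$, orthogonal for some continuous Riemannian metric, such that $\dim E^{uu}=1$ and $\mu(x):=\|Df|_{E^{uu}(x)}\|>1$ everywhere;
\item[(H2)] a continuous function $\sigma$ such that $\|Df|_{E^{cs}(x)}\|<\sigma(x)<\mu(x)$ everywhere and $\int\log\sigma\,dm<0$.
\end{enumerate}
We use this metric from now on, and write $B_\eps(X)$ for the open $\eps$-neighborhood of $X$. A point $p$ is \emph{$u$-dense} if the union of the $f$-iterates of its strong unstable leaf is dense in $M$.

Write linear maps $T:T_xM\to T_yM$ in blocks $T_{ij}$, with index $1$ for $E^{uu}$ and index $2$ for $E^{cs}$. Let $\LL_\eps$ be the open set of those $T$ for which
\[
d(y,f(x))<\eps,\quad \|T_{11}\|>\mu(x)-\eps,\quad \|T_{12}\|,\|T_{21}\|<\eps,\quad \|T_{22}\|<\sigma(x),
\]
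and put
\[
\V_\eps=\{g\in\diff^2_m(M): Dg(x)\in\LL_\eps\text{ for all }x\in M\}.
\]
This is a $C^1$-open subset of $\diff^2_m(M)$ containing $f$. It does not shrink to $f$ as $\eps\to0$, because only the norm of the block $T_{22}$ is constrained.

\begin{maintheorem}\label{thm.B}
Let $f$ be stably ergodic and satisfy {\rm(H1)} and {\rm(H2)}, and let $P$ be a finite set of $u$-dense points. There is $\eps>0$ such that every $g_0\in\V_\eps$ that agrees with $f$ outside $B_\eps(P)$ is stably ergodic.
\end{maintheorem}

Apart from the observation above, the ideas we use are known. Lemma \ref{lem.ball} is the local ergodicity argument of Burns, Dolgopyat and Pesin \cite{BDP02}, which uses the hyperbolic times of \cite{ABV00}; we arrange it so that it needs no modulus of continuity for $Dg$. Hausdorff limits of exceptional sets are used in \cite{NRH19,NORH20}. Local deformations at periodic points come from \cite{Ma78,BV00,Ta04,NORH20}. Our closing argument is a simple case of Katok's \cite{Ka80}, and Lemma \ref{lem.path} is an elementary form of Franks' lemma along a path, as in \cite{Go12,BCF17}.

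Section \ref{sec.prelim} states the results we quote. Theorem \ref{thm.B} is proved in Section \ref{sec.B} and Theorem \ref{thm.A} in Section \ref{sec.A}. Section \ref{sec.final} contains examples and remarks.

\section{Preliminaries}\label{sec.prelim}

In the next two statements, $g\in\diff^2_m(M)$ has a dominated splitting $TM=E^{uu}_g\oplus E^{cs}_g$ in which $E^{uu}_g$ is a uniformly expanded line bundle. They are the standard ingredients of the Hopf argument. Invariant sets are always measurable.

\begin{theorem}[\cite{BP74,HPS77}; see also \cite{BDV05}]\label{thm.unstable}
The bundle $E^{uu}_g$ is uniquely integrable, and defines an invariant foliation $W^{uu}_g$. Call a union of its leaves \emph{$u$-saturated}.
\begin{enumerate}
\item Each invariant set agrees, up to a null set, with a $u$-saturated invariant set.
\item Let $A$ be measurable and $u$-saturated, and let $D$ be an open $C^1$ disc transverse to $W^{uu}_g$. The following are equivalent: $A$ has zero area in $D$; $A$ has zero volume in some neighborhood of $D$; $A$ has zero volume in the open set formed by the leaves that meet $D$.
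\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Pe77,PS89}; see also \cite{HHTU11}]\label{thm.pesin}
For almost every $x$ whose Lyapunov exponents along $E^{cs}_g$ are both negative, the set
\[
W^-(x)=\{y:\limsup_{n\to+\infty}\tfrac1n\log d(g^n(x),g^n(y))<0\}
\]
is an immersed $C^1$ surface tangent to $E^{cs}_g$, with the following properties.
\begin{enumerate}
\item It contains a compact disc $W^-_{loc}(x)\ni x$ whose forward iterates have diameters tending to zero. The distance in this disc from $x$ to the boundary is at least $\ell(x)$, where $\ell$ is a positive measurable function.
\item If $A$ is invariant, then for almost every such $x$ in $A$, the set $A$ has full area in $W^-(x)$.
\end{enumerate}
\end{theorem}

We need perturbation theory only to choose the partially hyperbolic map that will be deformed.

\begin{theorem}\label{thm.start}
In the $C^1$ topology:
\begin{enumerate}
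\item $\diff^\infty_m(M)$ is dense in $\diff^1_m(M)$ \cite{Av10}.
\item Among the partially hyperbolic maps in $\diff^1_m(M)$ with $\dim E^c=1$, stable ergodicity is open and dense \cite{BMVW04,HHU08}, and so is the condition $\int\log\|Df|_{E^c}\|\,dm\neq0$ \cite{BB03}.
\item The Anosov maps in $\diff^1_m(M)$ form an open set of stably ergodic maps \cite{An67}.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm.B}}\label{sec.B}

Fix $f$, $\sigma$ and $P$ as in the statement. We first show that the maps in $\V_\eps$ keep the splitting of $f$.

\begin{lemma}\label{lem.cones}
Let $0<\theta<1$. For small $\eps$, every $g\in\V_\eps$ has a dominated splitting $E^{uu}_g\oplus E^{cs}_g$ whose bundles make angles at most $\theta$ with $E^{uu}$ and $E^{cs}$. The bundle $E^{uu}_g$ is uniformly expanded, and $\|Dg|_{E^{cs}_g(x)}\|\le e^\theta\sigma(x)$ for all $x$.
\end{lemma}

\begin{proof}
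Let $(u',w')$ be the image under $Dg(x)$ of $(u,w)\in E^{uu}\oplus E^{cs}$. Then
\[
\|u'\|\ge(\mu(x)-\eps)\|u\|-\eps\|w\|,\qquad \|w'\|\le\eps\|u\|+\sigma(x)\|w\|.
\]
We have $\max(\sigma/\mu)<1<\min\mu$. So for small $\eps$ both cone fields $\{\|w\|\le\theta\|u\|\}$ and $\{\|w\|\le\theta^{-1}\|u\|\}$ are strictly invariant, and $\|u\|$ grows at a uniform exponential rate in them. The cone criterion gives the splitting, with $E^{uu}_g$ inside the first cone and $E^{cs}_g$ outside the second. On $E^{cs}_g$ we thus have $\|u\|\le\theta\|w\|$ and $\|u'\|\le\theta\|w'\|$. Hence $\|Dg|_{E^{cs}_g(x)}\|\le\sqrt{1+\theta^2}\,(\sigma(x)+\eps\theta)$, which is at most $e^\theta\sigma(x)$ for small $\eps$.
\end{proof}

\begin{lemma}\label{lem.ball}
There is $\rho>0$ such that, for small $\eps$, every $g\in\V_\eps$ and every $g$-invariant set $A$, either $A$ or $M\setminus A$ has full measure in some ball of radius $\rho$.
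\end{lemma}

\begin{proof}
Put $\varphi=\log\sigma$. Choose $c>0$ with $\int\varphi\,dm<-3c$, and $r>0$ such that $|\varphi(x)-\varphi(y)|\le c$ whenever $d(x,y)\le r$. There are $0<\theta<\min\{c,1\}$ and $\rho>0$, depending only on $c$, $r$ and the splitting of $f$, with this property:
\begin{itemize}
\item[$(*)$] Let $D$ be a compact $C^1$ disc whose tangent planes are $\theta$-close to $E^{cs}$, and let $x\in D$ be at distance at least $r$ from $\partial D$ in $D$. Then every complete curve through $B_\rho(x)$ whose tangent lines are $\theta$-close to $E^{uu}$ meets the interior of $D$.
\end{itemize}
Indeed, in a chart at $x$ the disc and the curve contain $\frac12$-Lipschitz graphs over balls of uniform radius in $E^{cs}(x)$ and $E^{uu}(x)$, and these graphs intersect if $\rho$ is small. Take $\eps$ from Lemma \ref{lem.cones} for this $\theta$.

Let $g\in\V_\eps$, write $S_n=\sum_{j<n}\varphi\circ g^j$, and put
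\[
H=\{x: S_n(x)\le-3cn\text{ for all }n\ge0\}.
\]
By Birkhoff's theorem, $S_n(x)+3cn\to-\infty$ on a set of positive measure. For $x$ in that set, the sequence attains its maximum at some $k\ge0$, and then $g^k(x)\in H$. Therefore $m(H)>0$. We may assume that $A$ is $u$-saturated and, replacing it by its complement if necessary, that $m(A\cap H)>0$.

On $H$ we have $\|Dg^n|_{E^{cs}_g}\|\le e^{-2cn}$, so Theorem \ref{thm.pesin} applies. By that theorem and Poincar\'e recurrence, there is $x\in A\cap H$ such that $A$ has full area in $W^-(x)$ and $\limsup_n\ell(g^n(x))>0$.

Let $\gamma$ be a curve starting at $x$, tangent to $E^{cs}_g$, of length at most $r$. By induction on $n$,
\begin{equation}\label{eq.length}
\operatorname{length}(g^n\gamma)\le r\,e^{S_n(x)+2cn}\le re^{-cn}.
\end{equation}
For the inductive step, \eqref{eq.length} keeps $g^n\gamma$ within distance $r$ of $g^n(x)$, and there $\|Dg|_{E^{cs}_g}\|\le e^{\varphi(g^n(x))+2c}$.

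Choose $n$ with $re^{-cn}<\ell(g^n(x))$ and let $D=g^{-n}(W^-_{loc}(g^n(x)))\subset W^-(x)$. By \eqref{eq.length}, no curve in $D$ of length at most $r$ joins $x$ to $\partial D$. By $(*)$, every leaf of $W^{uu}_g$ through $B_\rho(x)$ meets the interior of $D$. Since $M\setminus A$ is $u$-saturated and has zero area in $D$, Theorem \ref{thm.unstable}(2) shows that it has zero volume in $B_\rho(x)$.
\end{proof}

The ball in Lemma \ref{lem.ball} may be anywhere. The $u$-density of $P$ lets us move the conclusion to a neighborhood of $P$.

\begin{proposition}\label{prop.local}
There is $\eps>0$ such that, for every $g\in\V_\eps$ and every $g$-invariant set $A$, either $A$ or $M\setminus A$ has zero measure in $B_\eps(P)$.
\end{proposition}

\begin{proof}
Otherwise there are $g_n\in\V_{1/n}$ and $g_n$-invariant sets $A_n$ such that both $A_n$ and its complement have positive measure in $B_{1/n}(P)$. For large $n$ we may assume that $A_n$ is $u$-saturated and, by Lemma \ref{lem.ball}, that it has zero measure in a ball of radius $\rho$.

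Let $K_n$ be the support of $m|_{A_n}$. It is compact and $g_n$-invariant, it meets $B_{1/n}(P)$, and it misses a ball of radius $\rho$. Its complement is $u$-saturated, by Theorem \ref{thm.unstable}(2) applied to a small transverse disc through each point outside $K_n$. So $K_n$ is $u$-saturated.

Pass to a subsequence along which $K_n$ has a Hausdorff limit $K$. Then $K$ meets $P$ and $K\ne M$. Since $g_n\to f$ uniformly, $f(K)=K$. Now let $x\in K$ be the limit of points $x_n\in K_n$, and parametrize the leaves $W^{uu}_{g_n}(x_n)\subset K_n$ by arc length from $x_n$. By Lemma \ref{lem.cones}, $E^{uu}_{g_n}\to E^{uu}$ uniformly. So, by Arzel\`a--Ascoli, a subsequence of these leaves converges locally uniformly to a complete unit speed curve in $K$ through $x$, tangent to $E^{uu}$. By unique integrability this curve is $W^{uu}_f(x)$.

Thus $K$ is closed, invariant and $u$-saturated for $f$, and it contains a $u$-dense point. This forces $K=M$, a contradiction.
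\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Take $\eps$ from Proposition \ref{prop.local} and put $U=B_\eps(P)$. Let $g_0\in\V_\eps$ agree with $f$ outside $U$. Then $h=f^{-1}\circ g_0\in\diff^2_m(M)$ is the identity outside $U$, and $g_0\circ h^{-1}=f$. Hence every $g\in\diff^2_m(M)$ sufficiently $C^1$-close to $g_0$ belongs to $\V_\eps$ and is such that $\tilde g=g\circ h^{-1}$ is ergodic.

Let $A$ be $g$-invariant. By Proposition \ref{prop.local} we may assume, passing to the complement if necessary, that $m(A\cap U)=0$. Since $\tilde g=g$ outside $U$, the set $A$ is $\tilde g$-invariant up to a null set. Hence $m(A)$ is $0$ or $1$.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}\label{sec.A}

We will prescribe the derivative along two periodic orbits, using the following lemma.

\begin{lemma}\label{lem.path}
Let $G\subset\mathrm{SL}(3,\R)$ be a connected open set containing $I$, let $L\in G$, and let $B\subset\R^3$ be a ball centered at $0$. There is a smooth volume preserving diffeomorphism $h$ of $\R^3$, isotopic to the identity by an isotopy supported in $B$, such that $h=L$ near $0$ and $Dh(x)\in G$ for all $x$.
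\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ supported in $B$ and equal to $1$ near $0$. For a traceless matrix $X$, the vector field $\frac13\operatorname{curl}\big(\chi(x)\,(Xx)\times x\big)$ is divergence-free and equals $Xx$ near $0$. Its time-one map $k_X$ equals $e^X$ near $0$, and $Dk_X\to I$ uniformly as $X\to0$. Conjugating $k_X$ by a homothety makes its support as small as we wish, without changing the set of values of its derivative.

Join $I$ to $L$ by a path in $G$. By compactness, a fine subdivision of the path gives $I=L_0,\dots,L_N=L$ with $L_{i+1}=L_ie^{X_i}$ and $L_i\,Dk_{X_i}(x)\in G$ for all $i$ and $x$. Put $h_0=\mathrm{id}$. Suppose that $h_i=L_i$ on a ball $B_i\subset B$ centered at $0$. Let $h_{i+1}=h_i\circ k$, where $k$ is a rescaled copy of $k_{X_i}$ supported in $B_i$. Then $h_{i+1}=L_i\circ k$ on $B_i$ and $h_{i+1}=h_i$ elsewhere. So $Dh_{i+1}$ takes values in $G$, and $h_{i+1}=L_{i+1}$ near $0$. Take $h=h_N$.
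\end{proof}

Let $f_0\in\diff^1_m(M)$ be partially hyperbolic. Theorem \ref{thm.A} holds for $f_0$ if and only if it holds for $f_0^{-1}$, so we may pass to the inverse whenever convenient.

\subsection*{Step 1: the map to be deformed}
By Theorem \ref{thm.start}, there is a smooth, stably ergodic, partially hyperbolic $f$ which is $C^1$-close, and hence isotopic, to $f_0$. Passing to inverses if necessary, we can arrange that either $\dim E^c=1$ and $\int\log\|Df|_{E^c}\|\,dm<0$, or $f$ is Anosov with $\dim E^{ss}=2$. Declare the invariant bundles orthogonal, keeping the norm on each of them, and put $E^{cs}=E^c\oplus E^{ss}$. In both cases (H1) holds, and
\begin{equation}\label{eq.mean}
\|Df|_{E^{cs}}\|<\mu,\qquad \int\log\|Df|_{E^{cs}}\|\,dm<0 .
\end{equation}

\subsection*{Step 2: two $u$-dense periodic orbits}
Since $f$ is ergodic, almost every point has a dense forward orbit and, by \eqref{eq.mean}, negative exponents along $E^{cs}$. Fix such a point $z$ for which Theorem \ref{thm.pesin} holds.

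Given $\delta>0$, let $D\subset W^-_{loc}(z)$ be a closed disc around $z$ of diameter less than $\delta$. Sliding along unstable arcs of length less than $\delta$ defines a continuous map $\pi:V\to D$ on a neighborhood $V$ of $z$. The orbit of $z$ returns arbitrarily close to $z$, and $\operatorname{diam}f^n(D)\to0$. So there is $n$ such that $f^n(D)\subset V$ and $f^n$ expands unstable arcs by a factor of at least $2$.

By Brouwer's theorem, $\pi(f^n(y))=y$ for some $y\in D$. Then $f^{-n}$ maps the leaf $W^{uu}_f(y)$ to itself and contracts it, so it has a fixed point $p$ in this leaf. The forward orbit of $y\in W^{uu}_f(p)$ is asymptotic to that of $z$, hence dense. Therefore $p$ is $u$-dense. For the distance $d^u$ along the leaf,
\[
2d^u(p,y)\le d^u(p,f^n(y))\le d^u(p,y)+\delta,
\]
so $d(p,z)<2\delta$. Since $z$ is not periodic and $\delta$ is arbitrary, there are infinitely many $u$-dense periodic orbits. Choose two of them, $o(p)$ and $o(q)$, and let $P$ be their union.

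By \eqref{eq.mean}, any continuous function $\sigma$ slightly larger than $\|Df|_{E^{cs}}\|$ satisfies (H2). Increase it on a neighborhood of $P$ of small volume, keeping it below $\mu$, so that (H2) still holds and
\[
\sigma>1\quad\text{on }P.
\]
This is possible because $\mu>1$. Let $\eps$ be given by Theorem \ref{thm.B} for $f$, $\sigma$ and $P$.

\subsection*{Step 3: the new derivatives}
For $x\in P$, choose orthonormal bases of $E^{cs}(x)$ and $E^{cs}(f(x))$ in which $Df|_{E^{cs}(x)}$ has determinant $J>0$. The linear maps $E^{cs}(x)\to E^{cs}(f(x))$ with determinant $J$ and norm less than $\sigma(x)$ are exactly the maps
\begin{equation}\label{eq.svd}
R\,\diag(s,J/s)\,R',\qquad R,R'\in\mathrm{SO}(2),\quad \sqrt J\le s<\sigma(x).
\end{equation}
They form a path connected set containing $Df|_{E^{cs}(x)}$. We select a map $\Delta_x$ in this set as follows.
\begin{itemize}
\item For $x\in o(p)$, take $s=\sqrt J$, so that $\Delta_x$ is a similarity.
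\item Fix a unit vector $e_x\in E^{cs}(x)$ at each point of $o(q)$. For $x\in o(q)$, take $s>1$ and choose $R,R'$ so that $\Delta_xe_x=s\,e_{f(x)}$.
\end{itemize}
Joining $Df|_{E^{cs}(x)}$ to $\Delta_x$ inside \eqref{eq.svd}, we get a path of volume preserving maps $T_t:T_xM\to T_{f(x)}M$ in $\LL_\eps$, from $T_0=Df(x)$ to $T_1=Df|_{E^{uu}(x)}\oplus\Delta_x$.

\subsection*{Step 4: the deformation}
Take a chart centered at $x\in P$ in which $m$ is Lebesgue measure. In it, $L_t=Df(x)^{-1}T_t$ is a path in $\mathrm{SL}(3,\R)$ starting at $I$. The path is compact and $\LL_\eps$ is open. So there are a connected open neighborhood $G$ of the path and a ball $B\subset B_\eps(P)$ centered at $x$ such that
\[
Df(y')\circ L:T_yM\to T_{f(y')}M\quad\text{belongs to }\LL_\eps
\]
for all $y,y'\in B$ and $L\in G$. Choose these balls pairwise disjoint. Apply Lemma \ref{lem.path} in each of them with $L=L_1$, and extend by the identity to get $h\in\diff^\infty_m(M)$.

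The map $g=f\circ h$ is isotopic to $f_0$, belongs to $\V_\eps$, and agrees with $f$ outside $B_\eps(P)$. By Theorem \ref{thm.B}, it is stably ergodic.

\subsection*{Step 5: $g$ is not partially hyperbolic}
At each $x\in P$ we have $g(x)=f(x)$ and $Dg(x)=Df|_{E^{uu}(x)}\oplus\Delta_x$. The derivative of the return map at $p$ expands $E^{uu}(p)$, is a similarity on $E^{cs}(p)$, and preserves volume. So it has two eigenvalues of the same modulus, less than $1$. The derivative of the return map at $q$ has two eigenvalues of modulus greater than $1$, with eigenvectors in $E^{uu}(q)$ and along $e_q$.

Suppose that $g$ is partially hyperbolic. Its bundle $E^{ss}$ is nonzero, and domination cannot separate eigenvalues of equal modulus, so $\dim E^{ss}(p)=2$. On the other hand $\dim E^{ss}(q)\le1$. This is impossible because $M$ is connected, and Theorem \ref{thm.A} is proved. \qed

\section{Examples and final remarks}\label{sec.final}

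\subsection*{Isotopy classes}
Theorem \ref{thm.A} covers the classes listed in \cite{NORH20}: products of an Anosov map of $\T^2$ with the identity of the circle, time-one maps of geodesic flows of hyperbolic surfaces, and the anomalous examples of \cite{BGP16}. The proof applies without change to Anosov maps of $\T^3$ with non-real eigenvalues, which have no invariant splitting into three bundles. In every case $g$ can be taken arbitrarily $C^0$-close to $f_0$, since $\eps$ may be decreased at will.

\subsection*{The two periodic orbits}
The orbit of $p$ rules out a splitting into three bundles, and the orbit of $q$ then rules out that $g$ is Anosov. If the return map at $p$ preserves the orientation of $E^{cs}(p)$, the rotations in Step 3 can be chosen so that its contracting eigenvalues are not real. In that case Step 5 applies to every diffeomorphism $C^1$-close to $g$.

\end{document}
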